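\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\V}{\mathcal V}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\yy}{\mathbf y}
\newcommand{\et}{\boldsymbol\eta}
\newcommand{\dv}{\operatorname{div}}

\title[Global well-posedness for the mass-critical ZK equation]{Global well-posedness of the mass-critical Zakharov--Kuznetsov equation below the ground state in the full subcritical range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Zakharov--Kuznetsov equation is mass-critical in space dimension four. It is shown that real data with less mass than the ground state generate global solutions in $H^s(\R^4)$ for every $s>0$, and that the $H^s$ norm grows at most like $\exp(C\sqrt{\log t})$. For arbitrary mass, every solution which blows up in $H^s(\R^4)$, $s>0$, concentrates at least the mass of the ground state.
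\end{abstract}
\maketitle

\section{Introduction}
This paper concerns rough real-valued solutions of the Zakharov--Kuznetsov equation
\begin{equation}\label{ZK}
\partial_tu+\partial_x\Delta u=\partial_xu^2,\qquad u(0)=u_0\in H^s(\R^d),
\end{equation}
with space variable $z=(x,\yy)\in\R\times\R^{d-1}$. The equation describes ion-acoustic waves in a magnetized plasma \cite{ZK,LLS}. It conserves the mass $\|u\|_{L^2}^2$ and the energy
\[
E(u)=\frac12\int|\nabla u|^2dz+\frac13\int u^3dz .
\]
The scaling
\begin{equation}\label{scale}
u^\lambda(t,z)=\lambda^{-2}u(\lambda^{-3}t,\lambda^{-1}z)
\end{equation}
maps solutions to solutions and preserves the $\dot H^{(d-4)/2}$ norm. Herr and Kinoshita \cite{HK} proved local well-posedness for all $s>(d-4)/2$ when $d\ge3$.

We ask whether these solutions are global in the mass-critical dimension $d=4$. Let $Q$ be the positive radial $H^1(\R^4)$ solution of $-\Delta Q+Q=Q^2$, so that $-Q(x-t,\yy)$ is a solitary wave. Weinstein's inequality \cite{W} gives
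\begin{equation}\label{GN}
E(f)\ge\frac12\Big(1-\frac{\|f\|_{L^2}}{\|Q\|_{L^2}}\Big)\|\nabla f\|_{L^2}^2 .
\end{equation}
Hence $H^1$ solutions with less mass than $Q$ are global. For $s<1$ the energy may be infinite, and the mass, being scale invariant, does not control the lifespan. Our main result covers the whole range of the local theory.

\begin{thm}\label{main}
Let $d=4$ and $s>0$. For every real $u_0\in H^s(\R^4)$ with $\|u_0\|_{L^2}<\|Q\|_{L^2}$, the solution of \eqref{ZK} is global, and
\[
\|u(t)\|_{H^s}\le C\exp\big(C\sqrt{\log(2+|t|)}\big),\qquad t\in\R .
\]
The constant depends only on $s$, $\|u_0\|_{H^s}$ and $\|Q\|_{L^2}-\|u_0\|_{L^2}$.
\end{thm}

The growth bound is new also for smooth solutions. The underlying estimate holds for any mass, and it gives the following information on singularities.

\begin{thm}\label{conc}
Let $d=4$ and $s>0$, and let $u$ be a real $H^s$ solution of \eqref{ZK} with finite maximal time of existence $T^*$. Then, for every $0<\beta<1/3$,
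\[
\limsup_{t\uparrow T^*}\ \sup_{z_0\in\R^4}\int_{|z-z_0|\le(T^*-t)^\beta}u(t,z)^2dz\ge\|Q\|_{L^2}^2 .
\]
\end{thm}

We do not treat the endpoint $s=0$, and we do not prove scattering. The proof uses a dispersive decay rate which is not available for $d=3$.

\subsection*{Previous results}
For $d=4$, global well-posedness in $H^1$ for small mass is \cite[Corollary 1.2]{HK}, and \eqref{GN} makes the smallness explicit. At critical regularity, \cite{HK2} gives global existence and scattering for small data if $d\ge5$, and for small data that are radial in $\yy$ if $d=4$. We know of no earlier global result for large data in $H^s(\R^4)$ with $s<1$.

For $d=2$, Kinoshita \cite{Ki} proved local well-posedness for $s>-1/4$, and Shan, Wang and Zhang \cite{SWZ} obtained global solutions for $s>-1/13$. C\^ote and Valet \cite{CV} proved polynomial bounds for higher Sobolev norms. For the mass-critical cubic equation on $\R^2$, Bhattacharya, Farah and Roudenko \cite{BFR} proved global well-posedness below the ground state for $s>3/4$, and Bhattacharya \cite{B} studied mass concentration below $H^1$. The one-dimensional counterpart is the quintic KdV equation. There, Fourier truncation and the $I$-method led to $s>3/4$, $s>3/5$ and $s>6/13$ \cite{FLP,F,MSWX}. Dodson \cite{D} settled the defocusing problem in $L^2$, and the recent preprints \cite{P1,P2} address the focusing dynamics below the ground state mass.

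\subsection*{Strategy of proof}
As in the $I$-method \cite{CKSTT}, we control the energy of a frequency truncation of $u$. Adding up its increments over local existence intervals loses a power of the time. We instead estimate the high frequencies on one long interval, in the spirit of Dodson's long-time Strichartz estimates (see \cite{D}).

On such an interval the low frequency part is large and is not known to disperse. What we can show is that its energy density is carried by slow Lipschitz curves. High frequency waves are fast and cross each such curve once. Bilinear estimates derived from local conservation laws in this way are due to Planchon and Vega \cite{PV}, and Ifrim and Tataru \cite{IT} used them in long-time problems.

For a quadratic nonlinearity a bilinear $L^2$ estimate is not enough: the slow part must be perturbative as a \emph{potential}. In dimension four this is an endpoint property, as for the Zakharov system \cite{CHN}, and it calls for the decay rate $|t|^{-2}$. That rate fails on the cone $3\xi^2=|\et|^2$, where the Hessian of the symbol degenerates. We recover the loss from the oscillation of the fundamental solution between two Lipschitz curves. The required inequality is proved by a submultiplicativity argument modelled on the fractal uncertainty principle of Dyatlov and Jin \cite{DJ}; compare also Guth \cite{G}.

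Finally, the transport of the low frequencies and the dispersion of the high frequencies depend on each other. We prove both by an induction, in which each step lengthens the time interval by a large factor and raises the frequency threshold by a constant factor.

\subsection*{Outline of the paper}
Section \ref{s2} contains notation and linear estimates. Section \ref{s3} states the key long-time estimate and deduces Theorems \ref{main} and \ref{conc}. The key estimate is proved in Sections \ref{s4}--\ref{s6}. The appendix proves the oscillatory integral lemma.

\section{Preliminaries}\label{s2}
\subsection{Notation and local theory}
From now on $d=4$. Frequencies are denoted by $\zeta=(\xi,\et)$, and the \emph{spectrum} of a function is the support of its spatial Fourier transform. We put
\[
\varphi(\zeta)=\xi|\zeta|^2,\qquad U(t)=e^{it\varphi(D)},\qquad v(\zeta)=-\nabla\varphi(\zeta)=-(3\xi^2+|\et|^2,\,2\xi\et),
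\]
\[
\mathcal C=\{3\xi^2=|\et|^2\},\qquad \mathcal A=\{2^{-10}\le|\zeta|\le2^{10}\}.
\]
$B_r(p)$ is a closed ball and $B_r=B_r(0)$. Space-time norms are taken over $I\times\R^4$, where $I$ is a compact interval, and $\Lambda=\log(2+|I|)$.

Fix a smooth even $\chi:\R\to[0,1]$ with $\chi=1$ on $[-1,1]$ and $\chi=0$ outside $(-2,2)$. For $N,\mu\in2^{\mathbb Z}$ let $P_{\le N}=\chi(|D|/N)$, $P_N=P_{\le N}-P_{\le N/2}$ and $P_{>N}=1-P_{\le N}$. Define $\Pi_{\le\mu}$, $\Pi_\mu$, $\Pi_{>\mu}$ in the same way with $|D_x|$ in place of $|D|$.

Fix also a smooth $\omega\sim\langle z\rangle^{-5}$ with $\int\omega=1$, $|\nabla\omega|\lesssim\omega$ and spectrum in $B_1$. For example, convolve $\langle z\rangle^{-5}$ with the square of a real band-limited Schwartz function and normalize. Let $\omega_\ell=\ell^{-4}\omega(\cdot/\ell)$. A Schwartz function $k$ satisfies $|k|*\omega_\ell\lesssim\omega_\ell$ and $|k|\lesssim\ell^4\omega_\ell$ for $\ell\ge1$. Hence, if $f$ has spectrum in $B_2$ and $\ell\geq1$,
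\begin{equation}\label{locconst}
\omega_\ell*|\partial^\alpha f|^2\lesssim_\alpha\omega_\ell*|f|^2,\qquad |f|^2\lesssim\ell^4\,\omega_\ell*|f|^2 .
\end{equation}

Given $s>0$, let $\sigma=\min(s,1)$, $\bar\sigma=\max(s,1)$ and $\|f\|_\HH=\||D|\langle D\rangle^{s-1}f\|_{L^2}$. Then $\|f\|_{H^s}\sim\|f\|_{L^2}+\|f\|_\HH$, and for $f^\lambda=\lambda^{-2}f(\cdot/\lambda)$,
\begin{equation}\label{Hscale}
\lambda^{-\bar\sigma}\|f\|_\HH\le\|f^\lambda\|_\HH\le\lambda^{-\sigma}\|f\|_\HH,\qquad\lambda\ge1 .
\end{equation}

We use the local theory of \cite[Theorems 1.1 and 3.1]{HK}. For $s>0$ there are $b\in(1/2,1)$ and $b'\in(b-1,0)$ such that $\|\partial_x(uu')\|_{X^{s,b'}}\lesssim\|u\|_{X^{s,b}}\|u'\|_{X^{s,b}}$ in Bourgain spaces. Thus \eqref{ZK} is locally well-posed in $H^s$, with lifespan bounded below in terms of $\|u_0\|_{H^s}$. These norms depend only on the modulus of the Fourier transform, so the estimate implies $\|\partial_xu^2\|_{X^{s+k,b'}}\lesssim\|u\|_{X^{s,b}}\|u\|_{X^{s+k,b}}$ for $k\ge0$. Consequently higher regularity persists, and on a compact interval every $H^s$ solution is a limit in $C_tH^s$ of $H^\infty$ solutions.

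Let $X=X(I)$ consist of the functions $w=\sum_ka_k(t)U(t)f_k$ with measurable $|a_k|\le1$. Its norm is the infimum of $\sum_k\|f_k\|_{L^2}$ over all such representations. This norm dominates the $L^\infty_tL^2_z$ norm, is invariant under \eqref{scale} and under translations, and is subadditive in $I$. Bounded spatial Fourier multipliers act boundedly on $X$. The estimates below for free waves $U(t)f$ involve only absolute values at each time, so they extend to $X$.

\begin{lem}\label{duh}
Let $I=[t_0,t_1]$ and $b>0$. Suppose that $\int_I|\langle F(t),U(t)g\rangle|dt\le b\|g\|_{L^2}$ for all $g\in L^2$. Then
\[
\Big\|\int_{t_0}^tU(t-t')F(t')dt'\Big\|_X\lesssim b\log\big(2+b^{-1}|I|\,\|F\|_{L^\infty_tL^2_z}\big).
\]
\end{lem}
\begin{proof}
We use the Christ--Kiselev decomposition. For a dyadic subinterval $I'$ of $I$ with left and right halves $I'_\mp$, put $c_{I'}=\int_{I'_-}U(-t')F(t')dt'$. The Duhamel integral equals $\sum_{I'}\mathbf 1_{I'_+}(t)U(t)c_{I'}$. The part with $|I'|=2^{-n}|I|$ is the average over independent signs $\epsilon_{I'}$ of
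\[
\Big(\sum\epsilon_{I'}\mathbf 1_{I'_+}(t)\Big)U(t)\sum\epsilon_{I'}c_{I'} .
\]
By hypothesis $\|\sum\epsilon_{I'}c_{I'}\|_{L^2}\le b$. The average of this norm is also at most $(\sum\|c_{I'}\|_{L^2}^2)^{1/2}\le2^{-n/2}|I|\|F\|_{L^\infty_tL^2_z}$. Sum the smaller of the two bounds over $n\ge0$.
\end{proof}

\subsection{Transported functions and transversal estimates}
For a ball $\V\subset\R^4$, let $\Gamma(\V)$ be the set of Lipschitz curves $\gamma:I\to\R^4$ with $\dot\gamma\in\V$. Define $[\rho]_\V$ as the infimum of the total mass of the Borel measures $\nu$ on $\Gamma(\V)$ for which
\begin{equation}\label{dom}
|\rho(t,z)|\,dz\,dt\le\int\big(\delta_{\gamma(t)}(dz)\,dt\big)\,d\nu(\gamma),
\end{equation}
and put $\|w\|_\V=[\,|w|^2]_\V^{1/2}$. The following properties come directly from the definition and the Cauchy--Schwarz inequality. Both quantities are monotone, countably subadditive and invariant under spatial translations. They are subadditive in $I$, because curves can be continued with constant velocity. Moreover,
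\[
[w_1w_2]_\V\le\|w_1\|_\V\|w_2\|_\V,\qquad\|k*w\|_\V\le\|k\|_{L^1}\|w\|_\V,\qquad\|w^\lambda\|_{\lambda^{-2}\V}=\|w\|_\V .
\]
The next lemma is a smooth case of the superposition principle for the continuity equation \cite{AGS}.

\begin{lem}\label{cont}
Let $c,\ell>0$. Let $\rho\ge0$ and the vector field $j$ be smooth and integrable in $z$, locally uniformly in $t$. Suppose that
\[
\omega_\ell*|j|\le c\,\omega_\ell*\rho,\qquad\omega_\ell*(\partial_t\rho+\dv j)=S+\partial_x\,\omega_\ell*J .
\]
Then $[\omega_\ell*\rho]_{B_{2c}}\le\|\rho(t_0)\|_{L^1}+\|S\|_{L^1_{t,z}}+c^{-1}[J]_{B_c}$ for $t_0\in I$.
\end{lem}
\begin{proof}
We may take $S$ and $J$ real. Let $\nu\neq0$ dominate $J$ as in \eqref{dom}. Put $\rho'=c^{-1}\int\delta_{\gamma(t)}d\nu$ and $j'=c^{-1}\int\dot\gamma(t)\delta_{\gamma(t)}d\nu$. Then $\tilde\rho=\omega_\ell*(\rho+\rho')>0$ and $\tilde j=\omega_\ell*(j+j'-Je_1)$ satisfy
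\[
\partial_t\tilde\rho+\dv\tilde j=S,\qquad|\tilde j|\le2c\tilde\rho .
\]
Since $|\nabla\omega|\lesssim\omega$, the field $\tilde j/\tilde\rho$ is Lipschitz in $z$, uniformly in $t$. If $\Phi_{t,t'}$ is its flow, then
\[
\tilde\rho(t)\le(\Phi_{t,t_0})_\#\tilde\rho(t_0)+\int_I(\Phi_{t,t'})_\#|S(t')|\,dt' .
\]
This is a superposition of flow lines with the required total mass.
\end{proof}

\begin{lem}\label{free}
There is an absolute constant $C_0$ such that $\|w\|_\V\lesssim\|w\|_X$ whenever $w$ has spectrum in $B_r(\zeta_0)$ and $\V$ has centre $v(\zeta_0)$ and radius $C_0r(r+|\zeta_0|)$.
\end{lem}
\begin{proof}
By scaling let $r=1$, and let $w=U(t)f$. Write $w=e^{i(z\cdot\zeta_0+t\varphi(\zeta_0))}g(t,z-tv(\zeta_0))$. Then $g$ has spectrum in $B_1$ and $\partial_tg=ip(D)g$, where $p$ is a real cubic polynomial with coefficients $O(1+|\zeta_0|)$. Hence $\partial_t|g|^2+\dv j=0$, where $j$ is quadratic in the derivatives of $g$ of order at most two, with coefficients of the same size. Apply \eqref{locconst} and Lemma \ref{cont}.
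\end{proof}

\begin{lem}\label{trans}
Let $w$ have spectrum in $N\mathcal A$ and let $\V=B_{2^{-21}N^2}$. Then
\begin{equation}\label{bil1}
\big\|\,\|w\|_{L^2_\yy}\|w'\|_{L^2_\yy}\big\|_{L^2_{t,x}}\lesssim N^{-1}\|w\|_X\|w'\|_\V .
\end{equation}
If $w'$ has spectrum in $B_K$, then also
\begin{equation}\label{bil2}
\|ww'\|_{L^2_{t,z}}\lesssim K^{3/2}N^{-1}\|w\|_X\|w'\|_\V .
\end{equation}
\end{lem}
\begin{proof}
The first component of $v(\zeta)$ is at most $-|\zeta|^2$. By Lemma \ref{free}, we can split $w$ into finitely many pieces, each carried by curves $\gamma$ with $|\dot\gamma_1-\dot\gamma_1'|\gtrsim N^2$, of constant sign, for all $\gamma'\in\Gamma(\V)$. The set of $t$ with $|\gamma_1(t)-\gamma_1'(t)|\le h$ has measure $O(h/N^2)$. For each piece this gives
\[
\frac1h\int_I\iint_{|x-x'|\le h}\|w(t,x)\|_{L^2_\yy}^2\|w'(t,x')\|_{L^2_\yy}^2\,dx\,dx'dt\lesssim N^{-2}\|w\|_X^2\|w'\|_\V^2 .
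\]
Letting $h\to0$ gives \eqref{bil1}. Bernstein's inequality in $\yy$ gives \eqref{bil2}.
\end{proof}

\subsection{Dispersive and Strichartz type estimates}
Let $\K_m(t,z)=\int e^{i(z\cdot\zeta+t\varphi(\zeta))}m(\zeta)d\zeta$. We use two standard facts. First, multiplying $m$ by a normalized bump function adapted to a ball increases $\sup_z|\K_m(t,z)|$ by at most a constant factor. Second, suppose that $m$ is supported in a fixed bounded set, that $|\partial^\alpha m|\lesssim h^{-|\alpha|}$, and that $|z/t-v(\zeta)|\gtrsim h'$ on the support, where $0<h\le h'\le1$. Then integration by parts gives
\begin{equation}\label{nonstat}
|\K_m(t,z)|\lesssim_n(|t|hh')^{-n}\qquad\text{for all }n .
\end{equation}
Near $\mathcal C\cap\{\xi>0\}$ we use $p=\xi+|\et|/\sqrt3$ and $q=\xi-|\et|/\sqrt3$, as in the symmetrization of \cite{GH}. Then $\varphi=(p^3+q^3)/2$, and the cone is $\{q=0\}$.

\begin{lem}\label{disp}
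\textup{(i)} Let $m=\phi(\zeta)\psi(\xi/\mu)$ with $\phi\in C_c^\infty(\R^4\setminus\mathcal C)$, $\psi\in C_c^\infty(\R\setminus\{0\})$ and $0<\mu\lesssim1$. Then $|\K_m|\lesssim\mu\langle\mu t\rangle^{-2}$. Moreover $|\K_m|\lesssim\mu\langle\mu x\rangle^{-3}$ for $|x|\gg|t|$.

\textup{(ii)} Let $m=\phi(p)\psi(q/\delta)$ with $\phi\in C_c^\infty(0,\infty)$, $\psi\in C_c^\infty(\R)$ and $0<\delta\ll1$. Suppose that $|t|\sim\delta^{-3}$, or that $|t|\gtrsim\delta^{-3}$ and $\psi$ vanishes near $0$. Then $|\K_m|\lesssim\delta^{-1/2}t^{-2}$.
\end{lem}
\begin{proof}
(i) Substitute $\xi=\mu\xi'$. Up to linear terms, the phase is $\mu t$ times $\xi'(\mu^2\xi'^2+|\et|^2)$. The Hessian determinant of this function is $16\xi'^2(3\xi^2-|\et|^2)$, which is bounded away from zero on the support. Stationary phase gives the first bound, and integration by parts in $\xi'$ gives the second.

(ii) If $|\yy|\ll|t|$, use \eqref{nonstat} with $h=\delta$ and $h'\sim1$. Otherwise integrate over the spheres $|\et|=\varrho=\frac{\sqrt3}2(p-q)$ to obtain
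\[
\K_m=\frac{c}{|\yy|}\iint e^{i(x(p+q)+t(p^3+q^3))/2}\,\varrho\sin(\varrho|\yy|)\,\phi(p)\psi(q/\delta)\,dp\,dq .
\]
The integral is a finite sum of products of one-dimensional integrals. By van der Corput's lemma those in $p$ are $O(|t|^{-1/2})$. Those in $q$ are $O(|t\delta|^{-1/2})$, by the same lemma or, if $|t|\sim\delta^{-3}$, by the trivial bound.
\end{proof}

In case (i), $\|\K_m\|_{L^1_{t,x}L^\infty_\yy(|t|\le|I|)}\lesssim\mu^{-1}\Lambda$. The $TT^*$ argument and Young's inequality therefore give
\begin{equation}\label{max}
\|\Pi_\mu w\|_{L^2_{t,x}L^\infty_\yy}\lesssim\mu^{-1/2}\Lambda^{1/2}\|w\|_X
\end{equation}
if $\Pi_\mu w$ has spectrum in a fixed compact subset of $\R^4\setminus\mathcal C$. We also use \cite[Proposition 2.1]{HK}, which for $d=4$ gives
\begin{equation}\label{L4}
\|w\|_{L^4_{t,z}}\lesssim K^{1/4}\|w\|_X\qquad\text{if $w$ has spectrum in }B_K .
\end{equation}
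The last lemma is proved in the appendix. The trivial bound in it would be $L^2$, and the bound for $a=0$ is $L$.

\begin{lem}\label{fup}
There is an absolute constant $c>0$ with the following property. Let $A,L\ge1$, and let $a:[0,L]\to\R^4$ be $c$-Lipschitz. Let $(\tau^n,\zeta^n)$ be finitely many points of $[0,1]\times\R^4$ such that
\[
|\zeta^n-\zeta^{n'}|\le|\tau^n-\tau^{n'}|+A/L ,
\]
and such that every interval of length $1/L$ contains $\tau^n$ for at most $A$ indices $n$. Then
\[
\sum_n\Big|\int_0^Lg(t)e^{i(t\tau^n+a(t)\cdot\zeta^n)}dt\Big|^2\lesssim_AL^{5/4}\|g\|_{L^2}^2 .
\]
\end{lem}

\section{The key long-time estimate}\label{s3}
Throughout, $\theta=10^{-3}$.

\begin{thm}\label{key}
Let $s,M>0$. There is $c>0$ such that for every sufficiently small $\e>0$ there is $K\ge1$, with $K^{\bar\sigma}\le\e^{-\theta}$, for which the following holds. Let $u$ be a real $H^s$ solution on $[0,T]$ with $T\le\exp(c\log^2(1/\e))$ and
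\[
\|u(0)\|_{L^2}<M,\qquad\|u(0)\|_\HH<\e^{3/2},\qquad\sup_{[0,T]}\|u(t)\|_\HH<\e .
\]
Then, for $0\le t\le K^3T$,
\begin{equation}\label{keyest}
|E(P_{\le1}u^K(t))|^{1/2}+\|P_{>1}u^K(t)\|_\HH\lesssim_{s,M}\e^{1+2\theta}.
\end{equation}
\end{thm}

\subsection{Reductions}
We first show that Theorem \ref{key} implies the main results.

\begin{proof}[Proof of Theorem \ref{main}]
By the symmetry $(t,x)\mapsto(-t,-x)$ it suffices to consider $t\ge0$. Take $M=\|Q\|_{L^2}$, let $\lambda$ be large and put $\e=\lambda^{-\sigma/2}$. By \eqref{Hscale}, $\|u^\lambda(0)\|_\HH<\e^{3/2}$.

Suppose that $\|u^\lambda\|_\HH<\e$ on $[0,T]$, where $T\le\exp(c\log^2(1/\e))$. Since $P_{\le1}$ does not increase the mass, \eqref{GN} and \eqref{keyest} give $\|u^{\lambda K}\|_\HH\lesssim\e^{1+2\theta}$. By \eqref{Hscale}, $\|u^\lambda\|_\HH\lesssim\e^{1+\theta}$, which is less than $\e/2$ for large $\lambda$. By continuity and the local theory, $u$ exists and satisfies $\|u(t)\|_{H^s}\lesssim\lambda^{\bar\sigma}$ for
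\[
0\le t\le\lambda^{-3}\exp\big(\tfrac14c\sigma^2\log^2\lambda\big).
\]
Given $t$, choose $\lambda=C\exp(C\sqrt{\log(2+t)})$ with $C$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conc}]
We use the following case of the compactness theorem of Hmidi and Keraani \cite{HmK}. Let $g_n$ be bounded in $H^1(\R^4)$, with $\|\nabla g_n\|_{L^2}=1$ and $\limsup\|g_n\|_{L^3}^3\ge3/2$. Then a subsequence of translates of $g_n$ converges weakly to a function of $L^2$ norm at least $\|Q\|_{L^2}$.

Let $\eta=\min(\sigma/2,(1-3\beta)/4)$ and $\e=\lambda^{-\eta}$, and let $\lambda\to\infty$. Since $\|u(t)\|_{H^s}\to\infty$ as $t\uparrow T^*$, there is a first time $t_\lambda$ with $\|(u(t_\lambda))^\lambda\|_\HH=\e/2$. By \eqref{Hscale}, $t_\lambda\to T^*$. The functions $(u(t_\lambda))^\lambda$ are bounded in $H^s$, so the local theory gives $T^*-t_\lambda\gtrsim\lambda^{-3}$.

Theorem \ref{key} applies to $u^\lambda$ on $[0,\lambda^3t_\lambda]$. Put $f=(u(t_\lambda))^{\lambda K}$ and $W=P_{\le1}f$. By \eqref{Hscale} we have $\|f\|_\HH\ge\e^{1+\theta}/2$, so \eqref{keyest} gives
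\[
\kappa:=\|\nabla W\|_{L^2}\gtrsim\e^{1+\theta},\qquad\kappa^{-2}E(W)\to0,\qquad\|f-W\|_{L^2}\to0 .
\]
Thus $\|\nabla W^\kappa\|_{L^2}=1$ and $E(W^\kappa)\to0$, and the compactness theorem applies to $W^\kappa$. Along a sequence, translates of $(u(t_\lambda))^{\lambda K\kappa}$ therefore converge weakly in $L^2$ to a function of norm at least $\|Q\|_{L^2}$. Finally,
\[
\lambda K\kappa\,(T^*-t_\lambda)^\beta\gtrsim\lambda^{1-2\eta-3\beta}\to\infty ,
\]
and the claim follows from weak lower semicontinuity of the $L^2$ norm on balls.
\end{proof}

\section{Proof of the key estimate: Weighted estimates}\label{s4}
We bound $\iint|w||U(t)f|^2$ for a transported function $w$. The dyadic $TT^*$ argument, familiar from Keel and Tao \cite{KT}, reduces this to an estimate between two curves.

\begin{lem}\label{tt}
Let $0\le m\le1$ and $\|m\|_{L^1}\le A$. Suppose that
\begin{equation}\label{off}
\Big|\int_{I_1}\int_{I_2}\K_m\big(t-t',\gamma(t)-\gamma'(t')\big)\overline{g(t)}g'(t')\,dt'dt\Big|\le\frac AR\|g\|_{L^2}\|g'\|_{L^2}
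\end{equation}
for all $\gamma,\gamma'\in\Gamma(\V)$, all $R>0$, and all intervals $I_1,I_2\subset I$ of length $R$ at distance between $R$ and $2R$. If $m=1$ on the spectrum of $f$, then
\[
\iint|w||U(t)f|^2dz\,dt\lesssim\Lambda A^{1/2}\|w\|_\V\|f\|_{L^2}^2 .
\]
\end{lem}
\begin{proof}
We may assume that $w\ge0$ is bounded. By $TT^*$ it suffices to bound $w^{1/2}\mathcal Sw^{1/2}$ on $L^2_{t,z}$, where $\mathcal SF(t)=\int_IU(t-t')m(D)F(t')dt'$. Decompose $I\times I$ into Whitney squares $I_1\times I_2$ of side $R=2^{-n}|I|$. The operator $\mathcal S'$ belonging to one square has norm at most $R$.

Let $\nu$ dominate $w^2$, and let $\mathfrak m$ be the measure on the right of \eqref{dom}. Write $w^2dz\,dt=h\,d\mathfrak m$ with $0\le h\le1$. For $F\in L^2$ put $G=hF/w$, with $G=0$ where $w=0$. Then $wF\,dz\,dt=G\,d\mathfrak m$ and $\|G\|_{L^2(\mathfrak m)}\le\|F\|_{L^2}$.

Now write $\langle w\mathcal S'wF',F\rangle$ as an integral over pairs of curves. Apply \eqref{off} or the bound $|\K_m|\le A$, and then the Cauchy--Schwarz inequality in $\nu$. This gives
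\[
\|w\mathcal S'w\|\lesssim A\min(R^{-1},R)\|w\|_\V^2 .
\]
The three lines theorem yields $\|w^{1/2}\mathcal S'w^{1/2}\|\lesssim A^{1/2}\min(1,R)\|w\|_\V$. For fixed $R$, each interval occurs in boundedly many squares. Summing over $R$ gives the claim.
\end{proof}

By Lemma \ref{disp}(i), condition \eqref{off} holds away from the cone with $A\sim\mu^{-1}$. Hence, for any ball $\V$,
\begin{equation}\label{W1}
\iint|w||\Pi_\mu U(t)f|^2\lesssim\Lambda\mu^{-1/2}\|w\|_\V\|f\|_{L^2}^2
\end{equation}
if $f$ has spectrum in a fixed compact subset of $\R^4\setminus\mathcal C$. The next estimate uses the velocity of $w$. It holds on the cone as well, and it gains from frequency localization.

\begin{prop}\label{W2}
Let $\zeta_*\ne0$ and $v_*\ne v(\zeta_*)$. There is $r>0$ with the following property. Let $\V=B_r(v_*)$, $\zeta_c\in B_r(\zeta_*)$, $0<\kappa\le r$ and $|\xi_c|\ge4\kappa$. If $f$ has spectrum in $B_\kappa(\zeta_c)$, then
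\[
\iint|w||U(t)f|^2\lesssim_{\zeta_*,v_*}\Lambda|\xi_c|^{-1/2}\kappa^{1/12}\|w\|_\V\|f\|_{L^2}^2 .
\]
\end{prop}
\begin{proof}
We verify \eqref{off} for $m=\chi(|\zeta-\zeta_c|/\kappa)$ with $A\sim|\xi_c|^{-1}\kappa^{1/6}$. If $R\le\kappa^{-7/4}$, the bound $|\K_m|\lesssim\kappa^4$ suffices, because $\kappa^4R\le\kappa^{1/2}R^{-1}$. Let $R\ge\kappa^{-7/4}$.

Put $b=v(\zeta_*)-v_*\neq0$. Say that $(t,t')\in I_1\times I_2$ is \emph{$h$-linked} with $\zeta\in B_{Cr}(\zeta_*)$ if
\begin{equation}\label{link}
|\gamma(t)-\gamma'(t')-(t-t')v(\zeta)|\le hR .
\end{equation}
The vector on the left has derivative $\pm b+O(r)$ in each of $t$ and $t'$. So, for small $r$, if $\zeta$ and one of the two times are fixed, the other time lies in an interval of length $O(hR)$.

\emph{Step 1: amplitudes of scale $\kappa$.} Let $m'$ be supported in $B_{2\kappa}(\zeta_c)$ with $|\partial^\alpha m'|\lesssim\kappa^{-|\alpha|}$. Suppose that $|\K_{m'}|\le BR^{-2}$ for $|t|\sim R$, where $B\gtrsim1$. If $(t,t')$ is not $C\kappa^{2/3}$-linked with $\zeta_c$, then by \eqref{nonstat} the kernel is $O((R\kappa^{5/3})^{-n})=O(R^{-n/21})$. Schur's test shows that $m'$ contributes at most $CB\kappa^{2/3}R^{-1}\|g\|_{L^2}\|g'\|_{L^2}$ to \eqref{off}. If $\zeta_*\notin\mathcal C$, take $m'=m$ and $B\sim|\xi_c|^{-1}$ by Lemma \ref{disp}(i), and the proof is complete.

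Now let $\zeta_*\in\mathcal C$. By symmetry $\xi_*>0$. Decompose $m=\sum_\delta m_\delta$ over dyadic $\delta\ge\delta_R\sim R^{-1/3}$, with $|q|\sim\delta$ on the support of $m_\delta$ for $\delta>\delta_R$, and $|q|\lesssim\delta_R$ for $\delta=\delta_R$. By Lemma \ref{disp}(ii),
\begin{equation}\label{shell}
|\K_{m_\delta}(t,z)|\lesssim\delta^{-1/2}R^{-2}\qquad(|t|\sim R).
\end{equation}
By Step 1, the terms with $\delta\ge\kappa$ contribute a total constant $O(\kappa^{1/6}R^{-1})$. It remains to prove the constant $O(\delta^{1/4}R^{-1})$ for each $\delta<\kappa$.

\emph{Step 2: discretization.} Split $m_\delta=\sum_nm^n$ smoothly along a grid of cubes of side $\delta$ with centres $\zeta^n$. Split $I_1$ and $I_2$ into intervals $I_{1,i}$ and $I_{2,i'}$ of equal length $L\sim\delta^{-1}$, with left endpoints $t_i$ and $t'_{i'}$. Note that $L\ll\delta R$. Call $(i,i',n)$ linked if $(t_i,t'_{i'})$ is $C\delta$-linked with $\zeta^n$, for a large constant $C$. On the other triples the kernel is $O(R^{-100})$, by \eqref{nonstat} and $R\delta^2\gtrsim R^{1/3}$. There are $O(R^{4/3})$ cubes, so these triples are negligible.

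For $|t|\sim R$, the function $e^{-i(t\varphi(\zeta^n)+z\cdot\zeta^n)}\K_{m^n}(t,z)$ has space-time derivatives of order $\alpha$ bounded by $C_\alpha\delta^{|\alpha|}\delta^{-1/2}R^{-2}$. This follows from \eqref{shell}, since differentiation multiplies $m_\delta$ by a bump function of height $O(\delta^{|\alpha|})$. On $I_{1,i}\times I_{2,i'}$, the point $(t-t',\gamma(t)-\gamma'(t'))$ stays in a cube of side $O(L)$. Expand the function in a Fourier series on a larger cube, using the same period $2\pi C'L$ for all triples. The triple $(i,i',n)$ then contributes at most
\[
C\delta^{-1/2}R^{-2}\sum_{k\in\mathbb Z^5}\langle k\rangle^{-6}|F_{i,k}(n)||F'_{i',k}(n)|,
\]
where
\[
F_{i,k}(n)=\int_{I_{1,i}}\overline{g(t)}\,e^{ik\cdot(t,\gamma(t))/(C'L)}e^{i(t\varphi(\zeta^n)+\gamma(t)\cdot\zeta^n)}dt
\]
and $F'$ is defined in the same way from $g'$ and $\gamma'$. Each pair $(i,n)$ is linked with $O(\delta^2R)$ indices $i'$, and the same holds with $i$ and $i'$ exchanged. Let $Z_i$ be the set of $n$ that are linked with $i$ and some $i'$. We claim that
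\begin{equation}\label{sq}
\sum_{n\in Z_i}|F_{i,k}(n)|^2\lesssim\delta^{-5/4}\|g\|_{L^2(I_{1,i})}^2 .
\end{equation}
The bound for $F'$ is symmetric. The Cauchy--Schwarz inequality then gives the constant
\[
\delta^{-1/2}R^{-2}\cdot\delta^2R\cdot\delta^{-5/4}=\delta^{1/4}R^{-1},
\]
as required.

\emph{Step 3: proof of \eqref{sq}.} Let $H=\nabla^2\varphi(\zeta_*)$. The tangent space $\mathcal T$ of $\mathcal C$ at $\zeta_*$ consists of the vectors $\zeta'=a\zeta_*+(0,\et')$ with $\et'\perp\et_*$. The form $H$ is positive definite on $\mathcal T$, because
\[
H\zeta'\cdot\zeta'=6a^2\varphi(\zeta_*)+2\xi_*|\et'|^2 .
\]
Let $(i,i',n)$ and $(i,i'',n')$ be linked, and put $h=\zeta^{n'}-\zeta^n$. Subtracting the two relations \eqref{link} gives
\[
-Hh+O(r|h|)=v(\zeta^{n'})-v(\zeta^n)=\lambda\,(b+O(r))+O(\delta),\qquad\lambda=\frac{t'_{i''}-t'_{i'}}{t_i-t'_{i'}} .
\]
In particular $|\lambda|\lesssim|h|+\delta$. Since $|q|\lesssim\delta$ at both centres, $\operatorname{dist}(h,\mathcal T)\lesssim r|h|+\delta$. If $r$ is small and $|h|\gg\delta$, it follows that
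\[
|h|^2\lesssim Hh\cdot h\lesssim|h||b\cdot h|+r|h|^2+\delta|h|,
\]
and so $|h|\lesssim|b\cdot h|$. Put $\tau^n=\varphi(\zeta^n)+v_*\cdot\zeta^n$. Then $\tau^{n'}-\tau^n=-b\cdot h+O(r|h|)$, and therefore
\[
|\zeta^{n'}-\zeta^n|\le C_2|\tau^{n'}-\tau^n|+O(\delta)\qquad(n,n'\in Z_i),
\]
with $C_2$ independent of $r$. The centres are $\delta$-separated, so an interval of length $1/L$ contains $O(1)$ of these $\tau^n$. For small $r$, the $\tau^n$ lie in a unit interval, and
\[
a(t)=C_2\big(\gamma(t_i+t)-\gamma(t_i)-tv_*\big)
\]
is $c$-Lipschitz. Lemma \ref{fup}, applied to the points $(\tau^n,\zeta^n/C_2)$ after a translation in $\tau$, gives \eqref{sq}.
\end{proof}

\section{Proof of the key estimate: Trilinear estimates}\label{s5}
The estimates of this section hold in $L^1_{t,z}$ after convolution with $\omega_\ell$. This local form is needed for the source term in Lemma \ref{cont}.

\begin{prop}\label{slow}
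There is $r_0\in(0,2^{-21}]$ with the following property. Let $0<\kappa\le r_0$ and $\ell\ge1/\kappa$. If $w_1,w_2$ have spectra in $\mathcal A$ and $w_3$ has spectrum in $B_\kappa$, then
\[
\|\omega_\ell*(\partial_xw_1\,w_2w_3)\|_{L^1_{t,z}}\lesssim\kappa^{1/24}\Lambda\|w_1\|_X\|w_2\|_X\|w_3\|_{B_{r_0}} .
\]
\end{prop}
\begin{proof}
We may assume that $w_1,w_2$ are free waves and that the three norms equal one. Let $\mu_0\sim\kappa^{1/12}$ be dyadic. If $r_0$ is small, then $\mathcal A\cap\{|\xi|\le2\mu_0\}$ stays away from $\mathcal C$. By \eqref{max} and \eqref{bil1}, the contribution of $\Pi_{\le\mu_0}w_1$ is at most
\[
\sum_{\mu\le\mu_0}\|\partial_x\Pi_\mu w_1\|_{L^2_{t,x}L^\infty_\yy}\|w_2w_3\|_{L^2_{t,x}L^1_\yy}\lesssim\Lambda\mu_0^{1/2}.
\]

Decompose the spectra of $\Pi_{>\mu_0}w_1$ and $w_2$ into cubes of side $\kappa$. Since $w_3$ and $\omega_\ell$ have spectra in $B_\kappa$, each cube interacts only with the $O(1)$ cubes at distance $O(\kappa)$ from its reflection. All these cubes lie in $\{|\xi|\gtrsim\mu_0\}$, and $\mu_0\gg\kappa$. We have $v(\zeta_*)\neq0$ on the compact set $\mathcal A$. Hence, for small $r_0$, Proposition \ref{W2} with $v_*=0$ applies to all the cubes with uniform constants. The Cauchy--Schwarz inequality, first with weight $|w_3|$ and then in the sum over cubes, gives the bound $\Lambda\mu_0^{-1/2}\kappa^{1/12}$.
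\end{proof}

\begin{prop}\label{comp}
Let $K\ge1$, and let $\ell$ be sufficiently large in terms of $K$. If $w_1,w_2,w_3$ have spectra in $\{K^{-1}\le|\zeta|\le K\}$, then
\[
\omega_\ell*(\partial_xw_1\,w_2w_3)=S+\partial_x\,\omega_\ell*J,\qquad\Lambda^{-1}\|S\|_{L^1_{t,z}}+[J]_{B_{C_0K^2}}\lesssim_K\prod_j\|w_j\|_X .
\]
\end{prop}
\begin{proof}
The functions $S$ and $J$ will be trilinear expressions in spatial Fourier multipliers, so we may consider free waves of norm one. Only frequencies with $|\zeta_1+\zeta_2+\zeta_3|\le1/\ell$ contribute. By compactness, it suffices to treat spectra in sufficiently small balls around points $\zeta_1,\zeta_2,\zeta_3$ of the annulus with $\zeta_1+\zeta_2+\zeta_3=0$.

\emph{Case 1: not all $\xi_j$ vanish.} We choose an index $i$ such that, for both $j\ne i$,
\[
\xi_j\ne0,\qquad\text{and}\qquad v(\zeta_j)\ne v(\zeta_i)\ \text{ if }\zeta_j\in\mathcal C .
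\]
At most one $\xi_i$ vanishes. If one does, take that index: the $\yy$-component of $v$ is zero at $\zeta_i$ and nonzero on $\mathcal C\setminus\{0\}$. Otherwise take $i$ with $|\xi_i|$ largest, so that $|\xi_i|>|\xi_j|$. Observe that $2\sqrt3|\xi||\et|\le3\xi^2+|\et|^2$, with equality exactly on $\mathcal C$. So $\zeta_j\in\mathcal C$ and $v(\zeta_j)=v(\zeta_i)$ would force $\zeta_i\in\mathcal C$ and $6\xi_i^2=6\xi_j^2$, which is false.

For $j\ne i$ we now have $\iint|w_i||w_j|^2\lesssim\Lambda$. This follows from Lemma \ref{free} together with \eqref{W1} if $\zeta_j\notin\mathcal C$, or with Proposition \ref{W2} for $v_*=v(\zeta_i)$ if $\zeta_j\in\mathcal C$. The same holds after applying $\partial_x$ to any factor. The Cauchy--Schwarz inequality gives the claim with $J=0$.

\emph{Case 2: all $\xi_j$ vanish.} The spectra stay away from $\mathcal C$. By \eqref{W1}, for distinct $j,k,l$,
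\[
\iint|\Pi_\mu w_j||\Pi_{\mu'}w_k||w_l|\lesssim\Lambda(\mu\mu')^{-1/4}.
\]
Put $J_\mu=\Pi_\mu w_1\,\Pi_{\le\mu}w_2\,\Pi_{\le\mu}w_3$. Then
\begin{align*}
\partial_x\Pi_\mu w_1\,w_2w_3={}&\partial_xJ_\mu-\Pi_\mu w_1\,\partial_x(\Pi_{\le\mu}w_2\,\Pi_{\le\mu}w_3)\\
&+\partial_x\Pi_\mu w_1\,(\Pi_{>\mu}w_2\,w_3+\Pi_{\le\mu}w_2\,\Pi_{>\mu}w_3).
\end{align*}
The terms other than $\partial_xJ_\mu$ have $L^1$ norm at most
\[
C\Lambda\sum_{\mu'}\min(\mu,\mu')(\mu\mu')^{-1/4}\lesssim\Lambda\mu^{1/2}.
\]
By Bernstein's inequality and Lemma \ref{free}, $[J_\mu]_{B_{C_0K^2}}\lesssim\|\Pi_\mu w_1\|_{L^\infty}\lesssim\mu^{1/2}$. Sum over $\mu\lesssim1$.
\end{proof}

Fix a dyadic $c_0$ with $2c_0\le r_0$ and $4C_0c_0^2\le r_0$. By Lemma \ref{free}, a function in $X$ with spectrum in $B_{2c_0}$ can serve as $w_3$ in Proposition \ref{slow}. Put
\[
\mathcal I(w_1,w_2,w_3)=\int_I\Big|\int\partial_xw_1\,w_2w_3\,dz\Big|dt .
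\]

\begin{cor}\label{dyad}
If $w_j$ has spectrum in $\{N_j/2\le|\zeta|\le2N_j\}$ for $j=1,2,3$, then
\[
\mathcal I(w_1,w_2,w_3)\lesssim(N_{\min}/N_{\max})^{1/24}\log(2+N_{\max}^3|I|)\prod_j\|w_j\|_X .
\]
\end{cor}
\begin{proof}
The estimate is invariant under \eqref{scale}, so let $N_{\max}=1$. The second largest $N_j$ may be assumed to be at least $1/8$. If $N_{\min}\le c_0$, integrate by parts to move the derivative off the factor of lowest frequency, and use Proposition \ref{slow}. Otherwise use Proposition \ref{comp}. In both cases recall that $\int\omega_\ell=1$.
\end{proof}

\section{Proof of the key estimate: Induction on the time scale}\label{s6}
By approximation it suffices to prove Theorem \ref{key} for $H^\infty$ solutions. In this section $u$ is a real $H^\infty$ solution on $I=[t_0,t_1]$ with
\begin{equation}\label{apriori}
\|u(t)\|_{L^2}\le M,\qquad\|u(t)\|_\HH\le\e .
\end{equation}
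Implicit constants may depend on $s$ and $M$, and $\e$ is small in terms of them. Let $C_*\ge4C_0$ be an absolute constant, fixed in Step 4 below. For dyadic $K$ put $\V_K=B_{C_*K^2}$ and
\[
\mathcal N_K(u;I)=\|P_{\le K}u\|_{\V_K}+\e^{-1/2}K^{-1}\|\nabla P_{\le K}u\|_{\V_K}+\e^{-1}\sup_{N>K}(N/K)^s\|P_Nu\|_X .
\]
This quantity is subadditive in $I$, and $\mathcal N_K(u;I)=\mathcal N_1(u^K;K^3I)$. Once $C_*$ is chosen, fix a dyadic $\kappa_0\le c_0/8$ with $C_*\kappa_0^2\le r_0/64$. Let $\vartheta=\frac13\min(s,1/24)$.

\begin{prop}\label{step}
There is $C_1=C_1(s,M)$ with the following property. Assume \eqref{apriori}, $\mathcal N_{\kappa_0}(u;I)\le\e^{-\theta}$ and $\Lambda\le\e^{-\theta}$. Then $\mathcal N_1(u;I)\le C_1$. Moreover, for $N\ge2$ and $t\in I$,
\begin{gather}
\|P_N(u-U(\cdot-t_0)u(t_0))\|_X\le\e^{1+2\theta}N^{-s-\vartheta},\label{inc1}\\
|E(P_{\le1}u(t))-E(P_{\le1}u(t_0))|\le\e^{2+4\theta}.\label{inc2}
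\end{gather}
\end{prop}
\begin{proof}
Put $D=\e^{-\theta}$. Write $u=\sum_{N\ge\kappa_0}u_N$, where $u_{\kappa_0}=V=P_{\le\kappa_0}u$ and $u_N=P_Nu$ for $N>\kappa_0$. By hypothesis,
\[
\|V\|_{\V_{\kappa_0}}\le D,\qquad\|\nabla V\|_{\V_{\kappa_0}}\le D\e^{1/2},\qquad\|u_N\|_X\le D\e N^{-s}\quad(N>\kappa_0).
\]

\emph{Step 1: the slow part.} Let $\kappa\sim\e^{1/4}$ be dyadic. The function $P_{\le\kappa}V$ has spectrum in $B_{2\kappa}$, while
\[
\|P_{>\kappa}V\|_{\V_{\kappa_0}}\lesssim\kappa^{-1}\|\nabla V\|_{\V_{\kappa_0}}\lesssim D\e^{1/4}.
\]
Let $N\ge1/8$, and let $w_1,w_2$ have spectra in $N\mathcal A$. By the choice of $\kappa_0$, the rescaled Proposition \ref{slow} and \eqref{bil2} apply to both parts of $V$. They give
\begin{gather}
\mathcal I(w_1,w_2,V)\lesssim D\Lambda\e^{1/96}N^{-1/24}\log(2+N)\|w_1\|_X\|w_2\|_X,\label{V1}\\
\|w_1V\|_{L^2_{t,z}}\lesssim D\e^{1/4}\|w_1\|_X .\label{V2}
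\end{gather}
By integration by parts, \eqref{V1} holds for any order of the three arguments.

\emph{Step 2: high frequencies.} Let $N\ge2$, $F=P_N\partial_xu^2$ and $\|g\|_{L^2}=1$. Expand $u^2$ in $\langle F,U(t)g\rangle$. The term $V^2$ does not contribute. A term $Vu_{N_1}$ requires $N_1\sim N$, and we use \eqref{V1}. For $u_{N_1}u_{N_2}$ with $N_1,N_2>\kappa_0$, the two largest of $N,N_1,N_2$ are comparable, and we use Corollary \ref{dyad}. The sum of these last terms is at most
\[
CD^2\Lambda\e^2\Big(N^{-s}\log(2+N)\sum_{\kappa_0<N_2\lesssim N}\Big(\frac{N_2}N\Big)^{1/24}N_2^{-s}+\sum_{N_1\gtrsim N}N_1^{-2s}\log(2+N_1)\Big).
\]
Altogether,
\[
\int_I|\langle F,U(t)g\rangle|dt\lesssim\e^{1+1/96-3\theta}N^{-s-2\vartheta}.
\]
Bernstein's inequality gives $\|F\|_{L^\infty_tL^2_z}\lesssim N^3$. The logarithm in Lemma \ref{duh} is therefore $O(\e^{-\theta}\log(2+N))$. Since $1/96>6\theta$, we obtain \eqref{inc1}. With \eqref{apriori} this gives $\|P_Nu\|_X\lesssim\e N^{-s}$.

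\emph{Step 3: the local energy identity and proof of \eqref{inc2}.} Let
\[
W=P_{\le1}u,\qquad Z=-\Delta W+W^2,\qquad G=P_{\le1}(u^2)-W^2,
\]
so that $\partial_tW=\partial_x(Z+G)$. For $0\le a\le1$ put
\begin{align*}
\rho&=\tfrac12|\nabla W|^2+\tfrac13W^3+aW^2,\\
j&=-Z_x\nabla W+2aW\nabla W_x-\big(\tfrac12Z^2+a|\nabla W|^2+\tfrac43aW^3\big)e_1 .
\end{align*}
A direct computation gives
\begin{equation}\label{law}
\partial_t\rho+\dv j=F_3+F_4,\qquad F_3=\nabla W\cdot\nabla G_x+2aWG_x,\qquad F_4=W^2G_x .
\end{equation}
Fix an absolute $\ell\ge2/r_0$ that is admissible in Proposition \ref{comp} for $K=K_0:=4/c_0$.

Insert $u=\sum u_N$ in $F_3$ and $F_4$. Let $N_1,N_2$ label the two inputs of $G$, and let $N_3,N_4\le2$ label the factors $W$. Both $G$ and $W$ have spectra in $B_4$. Hence each resulting term is a superposition, with bounded total weight, of products
\[
\partial_x(\tilde u_{N_1}\tilde u_{N_2})\,\tilde u_{N_3}\qquad\text{or}\qquad\tilde u_{N_1}\tilde u_{N_2}\tilde u_{N_3}\tilde u_{N_4},
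\]
where a tilde denotes a spatial translate.

The bilinear symbol of $G$ is $\chi(|\zeta+\zeta'|)-\chi(|\zeta|)\chi(|\zeta'|)$, which vanishes if $|\zeta|,|\zeta'|\le1/2$. Convolution with $\omega_\ell$ restricts the sum of all frequencies to $B_{1/16}$. A term therefore survives this convolution only if $N_{\max}\ge1/2$ and at least two of the $N_j$ are $\ge1/8$. In a surviving cubic term, the second largest $N_j$ is also at least $N_{\max}/16$. We discard all other terms.

In a quartic term, pair each of the two largest frequencies with one of the two smallest, which are at most $2$. For $N\ge1/8$ and $N'\le2$,
\[
\|\tilde u_N\tilde u_{N'}\|_{L^2_{t,z}}\lesssim D^2\e^{5/4}N^{-s}.
\]
Indeed, use \eqref{V2} if $N'=\kappa_0$. Otherwise use \eqref{L4} if $N\lesssim1$, and \eqref{bil2} with Lemma \ref{free} if $N\gg1$. Summing gives
\begin{equation}\label{F4}
\|\omega_\ell*F_4\|_{L^1_{t,z}}\lesssim D^4\e^{5/2}.
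\end{equation}
A cubic term contains $V$ at most once. By \eqref{V1} and Corollary \ref{dyad},
\[
\int_I\Big|\int F_3\,dz\Big|dt\lesssim D^3\Lambda\e^{2+1/96}.
\]
The sums over frequencies converge because of the factor $N_{\max}^{-2s}$. Taking $a=0$ and integrating \eqref{law} proves \eqref{inc2}.

\emph{Step 4: transport of $W$.} We claim that
\begin{equation}\label{F3}
\omega_\ell*F_3=S+\partial_x\,\omega_\ell*J,\qquad\|S\|_{L^1_{t,z}}+[J]_{B_{C_0K_0^2}}\lesssim D^3\Lambda\e^2 .
\end{equation}
Consider a surviving cubic term.

If $N_{\min}>c_0N_{\max}$, then $c_0/2<N_j<2/c_0$ for all $j$, and $V$ does not occur. Proposition \ref{comp} applies with $K=K_0$.

If $N_{\min}\le c_0N_{\max}$ and the derivative falls on one of the two high factors, apply Proposition \ref{slow} with $\kappa=r_0$, rescaled by $N_{\max}$. The term then has $L^1$ norm $O(D^3\Lambda\e^2N_{\max}^{-2s}\log(2+N_{\max}))$, which is summable over all triples.

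If $N_{\min}\le c_0N_{\max}$ and the derivative falls on the low factor, then $u_{N_3}$ is a high factor, so $N_{\max}\le32$. Write the term as $\partial_x$ of the triple product minus two terms of the previous type. Put the triple product into $J$. Its low factor is bounded, and its high factors have spectra in $B_{64}$. By Lemma \ref{free} it contributes $O(D^2\e^2)$ to $[J]_{B_{C_0K_0^2}}$. This proves \eqref{F3}.

Since $|\zeta|^{-1}\in L^2(B_2)$ in dimension four, $\|W\|_{L^\infty}\lesssim\|\nabla W\|_{L^2}\lesssim\e$. Choose $a\sim\e$ with $\|W\|_{L^\infty}\le a\le1$. Then, with absolute constants,
\[
\rho\ge\tfrac12|\nabla W|^2+\tfrac23aW^2,\qquad|j|\lesssim aW^2+\sum_{1\le|\alpha|\le3}|\partial^\alpha W|^2 .
\]
By \eqref{locconst}, $\omega_\ell*|j|\le c_*\,\omega_\ell*\rho$ for an absolute constant $c_*\ge C_0K_0^2$. We set $C_*=2c_*$; this choice does not involve $\kappa_0$.

Also $\|\rho(t_0)\|_{L^1}\lesssim\e$. Lemma \ref{cont}, together with \eqref{law}, \eqref{F4} and \eqref{F3}, gives $[\omega_\ell*\rho]_{\V_1}\lesssim\e$. By \eqref{locconst}, $aW^2+|\nabla W|^2\lesssim\omega_\ell*\rho$. Hence $\|W\|_{\V_1}\lesssim1$ and $\|\nabla W\|_{\V_1}\lesssim\e^{1/2}$. With Step 2, this gives $\mathcal N_1(u;I)\lesssim1$.
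\end{proof}

\begin{lem}\label{base}
If \eqref{apriori} holds and $|I|\le1$, then $\mathcal N_1(u;I)\le C_1$.
\end{lem}
\begin{proof}
Write $u^2=W(2u-W)+(u-W)^2$ with $W=P_{\le1}u$. We have $\|W\|_{L^\infty}+\|u-W\|_{L^2}\lesssim\e$, so Bernstein's inequality gives $\|P_{\le1}u^2\|_{L^2}\lesssim\e$. Apply Lemma \ref{duh} with $b=|I'|\|F\|_{L^\infty_tL^2_z}$ on an interval $I'\subset I$. We get
\[
\|P_{\le\kappa_0}u\|_X\lesssim1,\qquad\|\nabla P_{\le\kappa_0}u\|_X+\sum_{\kappa_0<N\le1}\|P_Nu\|_X\lesssim\e .
\]
By Lemma \ref{free} it follows that
\[
\mathcal N_{\kappa_0}(u;I')\lesssim1+h(I'),\qquad h(I')=\e^{-1}\sup_{N>1}N^s\|P_Nu\|_{X(I')} .
\]
Since $u$ is smooth, Lemma \ref{duh} also gives $h(I')\lesssim1$ for all sufficiently short $I'$. Proposition \ref{step} then gives $\mathcal N_1(u;I')\le C_1$ for these intervals. If this bound holds for all intervals up to some length, then $h\le2C_1$ on intervals of up to twice that length, and Proposition \ref{step} restores the bound $C_1$. Finitely many doublings reach $I$.
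\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Let $A=\lfloor\e^{-\theta}/C_1\rfloor$ and $K_n=\kappa_0^{-n}$. We claim that, for $0\le n\le\log(1/\e)$,
\begin{equation}\label{ind}
\mathcal N_{K_n}(u;I')\le C_1\qquad\text{for all }I'\subset[0,T]\text{ with }|I'|\le A^n .
\end{equation}
The case $n=0$ is Lemma \ref{base}. Assume \eqref{ind} for $n-1$, and let $|I'|\le A^n$. By subadditivity and scaling,
\[
\mathcal N_{\kappa_0}(u^{K_n};K_n^3I')=\mathcal N_{K_{n-1}}(u;I')\le AC_1\le\e^{-\theta}.
\]
By \eqref{Hscale}, $u^{K_n}$ satisfies \eqref{apriori}. Also $\log(2+K_n^3|I'|)\lesssim\log^2(1/\e)$, which is much smaller than $\e^{-\theta}$. Proposition \ref{step} thus applies to $u^{K_n}$ on $K_n^3I'$, and it gives \eqref{ind} for $n$.

Now take $n=\lfloor c_1\log(1/\e)\rfloor$, with $c_1\in(0,1]$ so small that $K=K_n$ satisfies $K^{\bar\sigma}\le\e^{-\theta}$. Then $A^n\ge\exp(c\log^2(1/\e))\ge T$ for a suitable $c>0$. So in the last step we may take $I'=[0,T]$, and \eqref{inc1} and \eqref{inc2} hold for $u^K$ on $[0,K^3T]$. Initially, $\|u^K(0)\|_\HH\le\e^{3/2}$, and hence $|E(P_{\le1}u^K(0))|\lesssim\e^3$ by the Gagliardo--Nirenberg inequality. Summing \eqref{inc1} over $N\ge2$ and using \eqref{inc2} gives \eqref{keyest}.
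\end{proof}

\appendix
\section{Proof of Lemma \ref{fup}}
Fix an integer $k\ge e^{80\pi}$ and let $c=1/k$. We may assume $a(0)=0$. We use the following consequence of the power series of the exponential function. If $|X_l(t)|\le1$ and $|Y_l(\tau)|\le B$ for $0\le l\le4$, then $\exp(i\sum_lX_lY_l)$ is a series of products $X(t)Y(\tau)$ with $|X|,|Y|\le1$, whose coefficients have absolute sum at most $e^{5B}$.

For $L=k^n$ put $\tau_q=2\pi q/L$, $0\le q<L$. Let $B_n$ be the best constant in
\[
\frac1L\sum_q\Big|\int_0^Lg(t)e^{i(t\tau_q+a(t)\cdot\beta(\tau_q))}dt\Big|^2\le B_n\|g\|_{L^2}^2,
\]
taken over all $c$-Lipschitz $a$ and all $\beta:\R\to\R^4$ with $1$-Lipschitz components. Clearly $B_0\le1$.

To bound $B_{n+1}$, write the grid points for $kL$ as $\tau=\tau_q+2\pi m/(kL)$ with $0\le m<k$. For $t\in[pL,(p+1)L)$ with $0\le p<k$, the phase equals
\[
\big(t\tau_q+a(t)\cdot\beta(\tau_q)\big)+\frac{2\pi pm}k+\Big[\frac{t-pL}L\,L(\tau-\tau_q)+\frac{a(t)}L\cdot L\big(\beta(\tau)-\beta(\tau_q)\big)\Big].
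\]
Since $|a|\le ckL=L$, the bracket has the form above with $B=2\pi$. We may therefore remove it, at the cost of a factor $e^{20\pi}$ and of multiplying $g$ by a function of modulus at most one. Let
\[
F_p(q)=\int_{pL}^{(p+1)L}g(t)e^{i(t\tau_q+a(t)\cdot\beta(\tau_q))}dt .
\]
By Plancherel's theorem on $\mathbb Z/k\mathbb Z$ and the definition of $B_n$,
\[
\frac1{kL}\sum_{q,m}\Big|\sum_pe^{2\pi ipm/k}F_p(q)\Big|^2=\sum_p\frac1L\sum_q|F_p(q)|^2\le B_n\|g\|_{L^2}^2 .
\]
Thus $B_{n+1}\le e^{20\pi}B_n$, and $B_n\le e^{20\pi n}\le L^{1/4}$.

For the general statement, enlarge $L$ to a power of $k$, extending $g$ by zero and $a$ by a constant. This changes $A$ by at most a factor $k$. Define
\[
\beta_l(\tau)=\min_n\big(\zeta^n_l+|\tau-\tau^n|\big),\qquad1\le l\le4 .
\]
These functions are $1$-Lipschitz, and $|\beta_l(\tau^n)-\zeta_l^n|\le A/L$. Each $(\tau^n,\zeta^n)$ thus lies within $O_A(1/L)$ of a point $(\tau_q,\beta(\tau_q))$, and each $q$ is used $O_A(1)$ times. One more application of the series expansion replaces the given points by these grid points and proves the lemma.\qed

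\end{document}
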